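\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\U}{\mathbf U}
\newcommand{\Ui}{\mathbf U^\imath}
\newcommand{\I}{\mathbb I}
\newcommand{\Ifin}{\mathbb I^{\mathrm{fin}}}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbf T}
\newcommand{\cT}{\mathcal T}
\newcommand{\bt}{\mathbf t}
\newcommand{\br}{\mathbf r}
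\newcommand{\sB}{\mathsf B}
\newcommand{\vs}{\varsigma}
\newcommand{\bvs}{{\boldsymbol\varsigma}}
\newcommand{\la}{\lambda}
\newcommand{\ov}{\overline}
\newcommand{\qbinom}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}}

\begin{document}

\title[Relative braid group symmetries via highest weight vectors]{Relative braid group symmetries on integrable modules via highest weight vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Zhang gave three explicit rank one formulas for operators on integrable modules over a quasi-split iquantum group of Kac-Moody type, and proved that these operators implement the relative braid group symmetries of the algebra. We give a short proof of their theorem, for all parameters and all integrable modules. It involves no computation in rank two. The required identity can be tested on highest weight vectors, where it becomes a rank one statement that follows from the $q$-binomial theorem. The comparison with Lusztig's symmetries and the relative braid relations come out of the same argument.
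\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Lusztig first defines the braid group symmetries for a quantum group $\U$ on integrable modules, by sums of products of divided powers, and then obtains automorphisms of $\U$ by conjugation \cite{Lus93}. For the iquantum groups $\Ui\subset\U$ of Letzter and Kolb \cite{Let99,Ko14}, the theory developed in the opposite order. Kolb and Pellegrini \cite{KP11} conjectured that the relative braid group acts on $\Ui$ by automorphisms. Such automorphisms were constructed, through an intertwining relation with rank one quasi $K$-matrices, by Wang and Zhang \cite{WZ23} in finite type and by Zhang \cite{Z23} in quasi-split Kac-Moody type.

Formulas on modules came last. In \cite{WZ25}, Wang and Zhang wrote down a sum of products of idivided powers for each of the three quasi-split finite types of rank one. Their main theorem says that on every integrable $\Ui$-module these sums implement the automorphisms of \cite{WZ23,Z23}. The formulas have since entered a Kohno--Drinfeld theorem \cite{BM26}, and the split one has been categorified \cite{BSW26}.

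\subsection{What is done in this paper?}

We give a short proof of that theorem, \cite[Theorem A]{WZ25}, and of its companion \cite[Theorem B]{WZ25}, in their full generality.

The original proof takes the explicit image of each generator of $\Ui$ under the automorphism and commutes it past the infinite sum. This requires recursions and Serre--Lusztig relations for $q$-root vectors, and three families of rank two identities \cite[\S\S2.6, 3.3, 4.4, 6.4, Appendix A]{WZ25}. In rank one, the two theorems further rely on multiplication formulas in $\Ui(\mathfrak{sl}_3)$ and on transition matrices between two bases of simple $\U(\mathfrak{sl}_3)$-modules \cite[\S\S5, 6.3]{WZ25}.

None of this is needed here, and no result of \cite{WZ25} is used. Apart from standard facts on quantum groups, our inputs are the definition of the automorphisms (\S\ref{subsec:K}) and the monomial basis of $\Ui$. In particular, we never use a formula for the image of a generator. The rank two identities of \cite{WZ25} also yield closed formulas for the images of idivided powers \cite[Theorem C]{WZ25}, and we do not recover those. Nor do we revisit the passage from the main theorem to integral forms in \cite[\S7]{WZ25}.

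\subsection{The rank one formulas}\label{subsec:formulas}

Let $\Ui=\Ui_\bvs$ be the quasi-split iquantum group with Satake diagram $(\I,\tau)$, parameter $\bvs$ and generators $B_j,k_j$; the definitions are recalled in Section~\ref{sec:prelim}. The formulas involve square roots, which we fix once. Choose $q^{1/2}$ and elements $\kappa_j=\kappa_{\tau j}$ with $\kappa_j^2=-q_j$, and write
\begin{equation}\label{eq:z}
\vs_j=q_j^{-c_{j,\tau j}/2}z_j^2,\qquad \rho_j=z_{\tau j}/z_j,
\end{equation}
where $z_j=z_{\tau j}$ if $c_{j,\tau j}=0$. We rescale the idivided powers by setting $\sB_j^{(m)}=z_j^{-m}B_j^{(m)}$ and $\sB_{j,\ov p}^{(m)}=z_j^{-m}B_{j,\ov p}^{(m)}$.

Let $i\in\Ifin=\{i\in\I\mid c_{i,\tau i}=2,0,-1\}$ and $e=\pm1$, and let $M$ be an integrable $\Ui$-module. For $v\in M$ of iweight $\ov\la$, put $\nu=\la_i-\la_{\tau i}$. The operator $\bt_{i,e}$ on $M$ is defined as follows.

\smallskip
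$\boxed{\text{(i) Split type } c_{i,\tau i}=2}$
\begin{equation}\label{eq:t1}
\bt_{i,e}v=\sum_{k\ge0,\ \ov k=\ov{\la_i}}\kappa_i^{ek}\,\sB_{i,\ov k}^{(k)}v.
\end{equation}

$\boxed{\text{(ii) Diagonal type } c_{i,\tau i}=0}$
\begin{equation}\label{eq:t2}
\bt_{i,e}v=\sum_{a-l=\nu}\kappa_i^{e(a+l)}\,\sB_i^{(a)}\sB_{\tau i}^{(l)}v.
\end{equation}

$\boxed{\text{(iii) Quasi-split type } c_{i,\tau i}=-1}$
\begin{equation}\label{eq:t3}
\bt_{i,e}v=\sum_{t,l\ge0}(-q_i)^{e(t+l)}q_i^{e(\nu-t+l)^2/2}\rho_i^{e(\nu-t+l)}\,
\sB_{\tau i}^{(t)}\sB_i^{(t+l)}\sB_{\tau i}^{(l)}v.
\end{equation}

\begin{remark}
These are the operators of \cite[(3.1)--(3.2), (4.1)--(4.2), (6.1)--(6.2)]{WZ25}. The square roots there are, in our notation,
\begin{itemize}
\item[(i)] $(-q_i^2\vs_i)^{1/2}=\kappa_iz_i$ and $(-\vs_i^{-1})^{1/2}=\kappa_i/z_i$;
\item[(ii)] $\vs_i^{1/2}=z_i$ and $(-q_i^{-1})^{1/2}=\kappa_i^{-1}$;
\item[(iii)] $(\vs_{\tau i}/\vs_i)^{1/2}=\rho_i$.
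\end{itemize}
In (iii) we have also replaced $k_i$ by its eigenvalue $q_i^\nu$. The operator $\TT'_{i,-1}$ of \cite{WZ25} is $\bt_{i,-1}$. The operator $\TT''_{i,+1}$ is $\bt_{i,+1}$ in cases (i) and (iii), and $\bt_{\tau i,+1}$ in case (ii).
\end{remark}

\subsection{Compatible braid group actions}

We write $\TT_i=\TT_{\tau i}$ for the automorphism $\TT''_{i,+1}$ of $\Ui$ from \cite{WZ23,Z23}, so that $\TT_i^{-1}=\TT'_{i,-1}$.

\begin{alphatheorem}[{\cite[Theorem A]{WZ25}}]\label{thm:A}
Let $\bvs$ be any parameter, $M$ an integrable $\Ui$-module, $i\in\Ifin$ and $e=\pm1$. Then
\begin{equation}\label{eq:A}
\bt_{i,e}(xv)=\TT_i^{e}(x)\,\bt_{i,e}(v)\qquad(x\in\Ui,\ v\in M).
\end{equation}
Moreover, $\bt_{i,e}=\bt_{\tau i,e}$ and $\bt_{i,e}\bt_{i,-e}=1$ on $M$.
\end{alphatheorem}

Let $\Upsilon_i$ be the rank one quasi $K$-matrix, and let $R_{\br_i}$ be the normalized Lusztig operator of \S\ref{subsec:K}. In the notation of \cite{WZ25}, $R_{\br_i}=T''_{\br_i,\bvs,+1}$ and $R_{\br_i}^{-1}=T'_{\br_i,\bvs,-1}$.

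\begin{alphatheorem}[{\cite[Theorem B]{WZ25}}]\label{thm:B}
Let $\bvs$ be balanced and $i\in\Ifin$. On every integrable $\U$-module,
\[
\bt_{i,+1}=R_{\br_i}\Upsilon_i^{-1},\qquad \bt_{i,-1}=\Upsilon_iR_{\br_i}^{-1}.
\]
\end{alphatheorem}

\subsection{The method and its sources}

The proof has three steps.
\begin{enumerate}
\item Every iweight vector in an integrable $\Ui$-module is the image of the highest weight vector $\eta$ of an integrable $\U$-module under a $\Ui$-homomorphism. So it suffices to check \eqref{eq:A} for $v=\eta$ and $x$ a generator.
\item For a balanced parameter, $R_{\br_i}\Upsilon_i^{-1}$ satisfies \eqref{eq:A} on $\U$-modules, by the definition of $\TT_i$. So we only have to compare it with $\bt_{i,+1}$ on $\eta$ and on $B_j\eta=F_j\eta$. For $j\ne i,\tau i$, the vector $F_j\eta$ is again a highest weight vector for the rank one subalgebra. This is why rank two disappears.
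\item In types (ii) and (iii), we expand each divided power of $B_j$ in the Chevalley generators. Neighbouring factors then combine into Lusztig's formula for the $\mathfrak{sl}_2$ symmetry, and $R_{\br_i}$ appears as the leading term. Type (i) comes down to one $q$-binomial sum.
\end{enumerate}
We compute for a single parameter and reach the others by Zariski density.

The fact in Step (1) is due to Watanabe \cite{Wat24}. It is a quantum version of a theorem of Kostant \cite{Kos04}, and it is developed further by Kolb and Meereboer \cite{KM26}. Watanabe's result is mentioned in \cite[\S2.5]{WZ25} but not used in the proofs there. We include a proof, which is short in the quasi-split case. Lemma~\ref{lem:BeW} is due to Berman and Wang \cite{BeW18}. Lemma~\ref{lem:sl2} combines a formula of Lusztig \cite[2.2]{Lus09} with a variant of \cite[Lemma 4.5]{WZ25}. We prove these two lemmas as well.

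The value of $\bt_{i,e}$ on a highest weight vector was already found in \cite{WZ25}, by inverting transition matrices and using the ibar involution. It is used there to pass from Theorem~\ref{thm:A} to Theorem~\ref{thm:B}, and we follow that passage. What is new is that Theorem~\ref{thm:A} itself can be obtained from such values, together with the computation in Step (3) for types (ii) and (iii).

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and states the results we quote. Section~\ref{sec:test} contains Step (1), and Section~\ref{sec:rankone} contains Step (3). In Section~\ref{sec:main} we prove Theorems~\ref{thm:A} and~\ref{thm:B} and deduce the relative braid relations.

\section{Preliminaries}\label{sec:prelim}

This section recalls the algebras, their symmetries and their integrable modules.

\subsection{Quantum groups}

We follow \cite{Lus93}. Let $(\I,\cdot)$ be a Cartan datum with Cartan matrix $(c_{jl})$ and Weyl group $W$, and put $q_j=q^{j\cdot j/2}$. Let $\F$ be the algebraic closure of $\mathbb Q(q)$, and let $\U$ be the quantum group over $\F$, with its elements $E_j,F_j,K_j^{\pm1}$. We use the simply connected root datum; Remark~\ref{rem:datum} covers the others. Thus weights are tuples $\mu=(\mu_j)\in X=\Z^\I$, we have $\alpha_l=(c_{jl})_j$, and $K_j$ acts on a vector of weight $\mu$ by $q_j^{\mu_j}$. Divided powers with negative exponent are zero.

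For dominant $\la$, let $L(\la)$ be the quotient of the Verma module $M(\la)=\U\eta_\la$ by the submodule generated by the singular vectors $F_j^{(\la_j+1)}\eta_\la$. It is integrable \cite[3.5.6]{Lus93}.

Fix an involution of the field $\F$ that inverts $q^{1/2}$ and every $\kappa_j$. For instance, embed $\F$ in $\mathbb C$ with $|q|=1$ and take complex conjugation. Let $\psi$ be the corresponding antilinear involution of $\U$, which fixes $E_j,F_j$ and inverts $K_j$.

Lusztig's operators act on a vector $u$ of weight $\mu$ in an integrable $\U$-module by
\begin{equation}\label{eq:Lus}
T'_{j,e}u=\sum_{a-b+c=\mu_j}(-1)^bq_j^{e(b-ac)}F_j^{(a)}E_j^{(b)}F_j^{(c)}u.
\end{equation}
We write $T_j=T'_{j,+1}$. The inverse of $T'_{j,-1}$ is $T''_{j,+1}\colon u\mapsto(-q_j)^{\mu_j}T_ju$ \cite[5.2.3]{Lus93}. The $T_j$ satisfy the braid relations of $W$, and they implement automorphisms of $\U$ by conjugation. As operators,
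\begin{equation}\label{eq:TE}
T_lE_j=E_jT_l\ \text{ if }c_{jl}=0,\qquad
T_jT_lE_j=E_lT_jT_l\ \text{ if }c_{jl}=c_{lj}=-1;
\end{equation}
see \cite[Chapters 37 and 39]{Lus93}.

In the simple $\U(\mathfrak{sl}_2)$-module $L(n)$, put $v_r=F^{(r)}\eta_n$. For $0\le r\le n$ we have \cite[5.2.2]{Lus93}
\begin{equation}\label{eq:sl2}
\begin{gathered}
F^{(a)}v_r=\qbinom{r+a}{r}v_{r+a},\qquad E^{(b)}v_r=\qbinom{n-r+b}{b}v_{r-b},\\
Tv_r=(-1)^rq^{r(n-r+1)}v_{n-r}.
\end{gathered}
\end{equation}
The only summation formula we need is the $q$-binomial theorem \cite[1.3.1]{Lus93}:
\begin{equation}\label{eq:binom}
\sum_{b=0}^N(-1)^bq^{b(1-N)}\qbinom Nb x^b=\prod_{h=0}^{N-1}(1-q^{-2h}x).
\end{equation}

\subsection{The iquantum groups}

Let $\tau$ be an involution of the Cartan datum. A \emph{parameter} is a tuple $\bvs\in(\F^\times)^\I$ with $\vs_j=\vs_{\tau j}$ whenever $c_{j,\tau j}=0$. The iquantum group $\Ui=\Ui_\bvs$ is the subalgebra of $\U$ generated by
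\[
B_j=F_j+\vs_jE_{\tau j}K_j^{-1},\qquad k_j=K_jK_{\tau j}^{-1}\qquad(j\in\I).
\]
Through \eqref{eq:z}, we describe parameters by points of the torus
\[
Z=\{z\in(\F^\times)^\I\mid z_j=z_{\tau j}\text{ whenever }c_{j,\tau j}=0\}.
\]
A parameter is \emph{balanced} if $\vs_j=\vs_{\tau j}$ for all $j$; in statements about balanced parameters we take $z_j=z_{\tau j}$. The point $z=(1,\dots,1)$ gives a balanced parameter $\bvs_\star$, and we write $\Ui_\star$ for the corresponding algebra.

For every $z\in Z$ there is an algebra isomorphism \cite[Lemma 2.5.1]{Wat21}
\begin{equation}\label{eq:phi}
\phi_z\colon\Ui_\star\longrightarrow\Ui_\bvs,\qquad B_j\mapsto z_j^{-1}B_j,\quad k_j\mapsto\rho_jk_j.
\end{equation}
In the balanced case, $\phi_z$ is the restriction of the automorphism $\Phi_z$ of $\U$ that fixes the Cartan part and sends $E_j\mapsto z_jE_j$, $F_j\mapsto z_j^{-1}F_j$.

For a word $\mathbf j=(j_1,\dots,j_r)$ in $\I$, put $F_{\mathbf j}=F_{j_1}\cdots F_{j_r}$ and $B_{\mathbf j}=B_{j_1}\cdots B_{j_r}$.

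\begin{proposition}[{\cite[Proposition 6.2]{Ko14}}]\label{prop:Kolb}
Let $\mathcal J$ be a set of words such that $\{F_{\mathbf j}\}_{\mathbf j\in\mathcal J}$ is a basis of $\U^-$. Then $\{B_{\mathbf j}\}_{\mathbf j\in\mathcal J}$ is a basis of $\Ui$ as a right module over the subalgebra generated by the $k_j$.
\end{proposition}

\subsection{Quasi $K$-matrices and relative braid group symmetries}\label{subsec:K}

Let $i\in\Ifin$ and $J=\{i,\tau i\}$, and let $\U_J$ be the subalgebra generated by $E_j,F_j,K_j^{\pm1}$ for $j\in J$. It is of finite type, so an integrable $\U$-module is a sum of finite-dimensional simple $\U_J$-modules \cite[6.3.6]{Lus93}. The longest element $\br_i$ of its Weyl group is $s_i$, $s_is_{\tau i}$ or $s_is_{\tau i}s_i$ in cases (i), (ii), (iii) respectively.

For a balanced parameter, the normalized Lusztig operators act on a vector $u$ of weight $\mu$ by
\begin{equation}\label{eq:R}
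R_ju=(\kappa_j/z_j)^{\mu_j}T_ju,\qquad R_j^{-1}u=(\kappa_jz_j)^{-\mu_j}T'_{j,-1}u.
\end{equation}
By \eqref{eq:Lus}, the $R_j$ are the operators $T_j$ of the module twisted by $\Phi_{z/\kappa}$. So they too satisfy the braid relations, and they define operators $R_w$ for $w\in W$. We also write $R_w$ for the automorphism of $\U$ that this operator implements.

\begin{proposition}\label{prop:def}
Let $\bvs=\bvs_\star$ and $i\in\Ifin$.
\begin{enumerate}
\item \textup{(\cite{BW18,BK19}, \cite[Theorem 3.16]{WZ23})} There is a unique formal sum $\Upsilon_i=\sum_{\beta\in\N J}\Upsilon_i^\beta$, with $\Upsilon_i^\beta\in\U_J^+$ of degree $\beta$ and $\Upsilon_i^0=1$, that commutes with $k_i$ and satisfies
\begin{equation}\label{eq:Ups}
B_j\Upsilon_i=\Upsilon_i\psi(B_j)\qquad(j\in J).
\end{equation}
\item \textup{(\cite{WZ23}, \cite[Theorem 3.1]{Z23})} There is a unique automorphism $\TT_i$ of $\Ui_\star$ such that $\TT_i^{-1}(x)\Upsilon_i=\Upsilon_iR_{\br_i}^{-1}(x)$ for all $x\in\Ui_\star$.
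\end{enumerate}
\end{proposition}

Part (2) is proved in those papers for the universal iquantum group. It takes the above form after central reduction and rescaling, as in \cite[\S\S9.4, 10.1]{WZ23}. For a general parameter, the symmetry of $\Ui_\bvs$ is by definition $\phi_z\TT_i\phi_z^{-1}$, and we denote it again by $\TT_i$. For a balanced parameter, the rank one quasi $K$-matrix is $\Phi_z(\Upsilon_i)$.

Let $\bvs=\bvs_\star$. Since $\U_J$ acts locally finitely, $\Upsilon_i$ is an invertible operator on every integrable $\U$-module $M$. Put
\[
\cT_i=R_{\br_i}\Upsilon_i^{-1}\colon M\longrightarrow M.
\]
This operator depends only on $J$, and Proposition~\ref{prop:def}(2) says that
\begin{equation}\label{eq:cT}
\cT_i(xu)=\TT_i(x)\,\cT_i(u)\qquad(x\in\Ui_\star,\ u\in M).
\end{equation}

\subsection{$\mathrm i$Divided powers and integrable modules}

If $\tau j\ne j$, put $B_j^{(m)}=B_j^m/[m]_j!$. If $\tau j=j$ and $\ov p\in\Z/2\Z$, the idivided powers \cite{BW18,BeW18} are the polynomials in $B_j$ defined by $B_{j,\ov p}^{(0)}=1$ and
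\begin{equation}\label{eq:rec}
B_jB_{j,\ov p}^{(m)}=[m+1]_jB_{j,\ov p}^{(m+1)}+\delta_{\ov m,\ov p}\,z_j^2\,[m]_jB_{j,\ov p}^{(m-1)}.
\end{equation}
For uniformity, $B_{j,\ov p}^{(m)}$ means $B_j^{(m)}$ when $\tau j\neq j$. In both cases $\phi_z(B_{j,\ov p}^{(m)})=\sB_{j,\ov p}^{(m)}$.

Let $X_\imath=X/\{\mu+\tau\mu\mid\mu\in X\}$. The iweight $\ov\la\in X_\imath$ records the differences $\la_j-\la_{\tau j}$, and the parities $\ov{\la_j}$ for $\tau j=j$.

\begin{definition}
A $\Ui$-module $M=\bigoplus_{\ov\la\in X_\imath}M_{\ov\la}$ is \emph{integrable} if, for all $v\in M_{\ov\la}$ and $j\in\I$,
\[
k_jv=q_j^{\la_j-\la_{\tau j}}v,\qquad B_jv\in M_{\ov{\la-\alpha_j}},\qquad B_{j,\ov{\la_j}}^{(m)}v=0\ \text{ for }m\gg0.
\]
\end{definition}

On such a module the sums \eqref{eq:t1}--\eqref{eq:t3} are finite.

\begin{remark}\label{rem:datum}
Let $\U'$ be the quantum group of another root datum $(Y',X')$ on which $\tau$ acts. There are a homomorphism $\U\to\U'$ matching the generators and a $\tau$-equivariant map $X'\to X$. The homomorphism is compatible with $\Upsilon_i$, $R_{\br_i}$ and $\TT_i$. Integrable modules pull back to integrable modules, with the same operators $\bt_{i,e}$. So Theorems~\ref{thm:A} and~\ref{thm:B} for $\U'$ follow from those for $\U$.

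One may also adjoin to the iquantum group all $K_h$ with $h\in Y'$ and $\tau h=-h$; then $\TT_i^e(K_h)=K_{\br_ih}$. For these elements \eqref{eq:A} holds because $\bt_{i,e}$ maps $M_{\ov\la}$ to $M_{\ov{\br_i\la}}$, as one reads off from \eqref{eq:t1}--\eqref{eq:t3} using $\ov{\alpha_{\tau i}}=-\ov{\alpha_i}$.
\end{remark}

\section{Testing identities on highest weight vectors}\label{sec:test}

In this section the parameter is arbitrary unless stated otherwise. We show that an identity between operators on integrable $\Ui$-modules holds as soon as it holds on the vectors $\eta_\la$.

\subsection{$\mathrm i$Divided powers on $\U$-modules}

Let $\tau j\ne j$ and $Y=\vs_jE_{\tau j}K_j^{-1}$. Then $YF_j=q_j^2F_jY$ and $Y^b=z_j^{2b}q_j^{-c_{j,\tau j}b^2/2}E_{\tau j}^bK_j^{-b}$. The binomial formula for $q$-commuting elements \cite[1.3.5]{Lus93} gives, for $u$ of weight $\mu$,
\begin{equation}\label{eq:expand}
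B_j^{(m)}u=\sum_{a+b=m}z_j^{2b}\,q_j^{\,b(a-c_{j,\tau j}b/2-\mu_j)}F_j^{(a)}E_{\tau j}^{(b)}u.
\end{equation}
For $\tau j=j$ we use the following formula instead.

\begin{lemma}[\cite{BeW18}]\label{lem:BeW}
Let $B=F+q^{-1}EK^{-1}\in\U(\mathfrak{sl}_2)$ and $n\in\N$, and put $v_r=F^{(r)}\eta_n$ in the Verma module $M(n)$. Let $0\le k\le n+1$, and write $k=n-2\ell-\epsilon$ with $\epsilon\in\{0,1\}$. Then
\begin{equation}\label{eq:BeW}
B_{\ov n}^{(k)}\eta_n=\sum_{c\ge0}q^{-c(2c+2\ell+2\epsilon-1)}\qbinom{\ell+c}{c}_{q^2}v_{k-2c}.
\end{equation}
In particular, $B_{\ov n}^{(n+1)}\eta_n=v_{n+1}$.
\end{lemma}

\begin{proof}
The case $k=0$ is clear, so it suffices to show that the right-hand sides satisfy \eqref{eq:rec} for $m=k\le n$. We have
\begin{equation}\label{eq:Bv}
Bv_r=[r+1]v_{r+1}+q^{2r-n-1}[n-r+1]v_{r-1}.
\end{equation}
Compare the coefficients of $v_{k+1-2c}$ in \eqref{eq:rec}. They agree for $c=0$. For $c\ge1$, the $q^2$-binomial coefficients with entries $(\ell+c,c)$, $(\ell+c-1,c-1)$ and $(\ell+c-1,c)$ are in the ratio $[2\ell+2c]:[2c]:[2\ell]$. After removing a common factor, the required equality for $\epsilon=1$ is the identity
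\[
q^{-2c}[k+1-2c]+q^{k+1-2c}[2c]=[k+1].
\]
For $\epsilon=0$ it is
\[
[k+1-2c][2\ell+2c]-[k+1][2\ell]=[2c]\big(q^{2\ell+2c-1}[k]-q^k[2\ell+2c-1]\big),
\]
and here both sides equal $[2c][k+1-2\ell-2c]$. The last assertion is the case $\ell=-1$, $\epsilon=1$, in which only $c=0$ contributes.
\end{proof}

\begin{lemma}\label{lem:restrict}
\begin{enumerate}
\item For dominant $\la$ and $j\in\I$, we have $B_{j,\ov{\la_j}}^{(\la_j+1)}\eta_\la=F_j^{(\la_j+1)}\eta_\la$ in $M(\la)$.
\item Every integrable $\U$-module is an integrable $\Ui$-module. On a given weight vector, the idivided powers vanish beyond an order that does not depend on $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\tau j\ne j$, both claims follow from \eqref{eq:expand}, because $F_j$ and $E_{\tau j}$ commute and act locally nilpotently on integrable modules.

Let $\tau j=j$. Twisting by $\Phi_z$, we may assume $z_j=1$. Then (1) is Lemma~\ref{lem:BeW}. By \eqref{eq:Bv}, the simple module $L(n)$ equals $\F[B]\eta_n$. Hence it is killed by $B_{\ov n}^{(n+1)}$, and so, by \eqref{eq:rec}, by $B_{\ov n}^{(m)}$ for all $m>n$. This gives (2), since a vector of weight $\mu$ lies in a finite sum of such modules with $n\equiv\mu_j\pmod2$.
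\end{proof}

\subsection{Integrable modules as quotients}

Let $\eta$ be a weight vector in a $\U$-module that is killed by all $E_j$. By induction on the length of a word $\mathbf j$,
\begin{equation}\label{eq:tri}
B_{\mathbf j}\eta\in F_{\mathbf j}\eta+\operatorname{span}\{F_{\mathbf j'}\eta\mid\mathbf j'\text{ shorter than }\mathbf j\}.
\end{equation}
Hence the vectors $B_{\mathbf j}\eta$ span $\U\eta$, and $\Ui\eta=\U\eta$. The same holds for $\U_J$ and words in $J$.

\begin{proposition}[\cite{Wat24}]\label{prop:cover}
Let $v$ be an iweight vector in an integrable $\Ui$-module $M$. There are a dominant weight $\la$ and a $\Ui$-homomorphism $L(\la)\to M$ that preserves iweights and sends $\eta_\la$ to $v$.
\end{proposition}

\begin{proof}
Choose a lift $\la$ of the iweight of $v$. Adding a large multiple of $(2,\dots,2)$ does not change $\ov\la$. So we may assume that $\la$ is dominant and that $B_{j,\ov{\la_j}}^{(\la_j+1)}v=0$ for all $j$.

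By \eqref{eq:tri}, the vectors $B_{\mathbf j}\eta_\la$ with $\mathbf j\in\mathcal J$ form a basis of $M(\la)$. By Proposition~\ref{prop:Kolb}, the annihilator of $\eta_\la\in M(\la)$ in $\Ui$ is therefore the left ideal generated by the elements $k_j-q_j^{\la_j-\la_{\tau j}}$. These kill $v$, so $x\eta_\la\mapsto xv$ is a well-defined $\Ui$-homomorphism $M(\la)\to M$. It preserves iweights, since $B_{\mathbf j}\eta_\la$ and $B_{\mathbf j}v$ have the same iweight.

By Lemma~\ref{lem:restrict}(1), this homomorphism kills the singular vectors $u_j=F_j^{(\la_j+1)}\eta_\la$. So it kills $\Ui u_j=\U u_j$, and it factors through $L(\la)$.
\end{proof}

\begin{corollary}\label{cor:test}
Let $D$ be a noncommutative polynomial in elements of $\Ui$ and the operators $\bt_{i,e}$. If $D\eta_\la=0$ in $L(\la)$ for every dominant $\la$, then $D=0$ on every integrable $\Ui$-module.
\end{corollary}

\begin{proof}
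By \eqref{eq:t1}--\eqref{eq:t3}, $D$ commutes with every $\Ui$-homomorphism that preserves iweights. Apply Proposition~\ref{prop:cover}.
\end{proof}

\section{Braid group operators in rank one}\label{sec:rankone}

In this section $\bvs=\bvs_\star$, so that $z_j=\rho_j=1$. We fix $i\in\Ifin$ and a finite-dimensional simple $\U_J$-module $V$ with highest weight vector $\eta$. The operators $\bt_{i,e}$ and $\cT_i$ involve only $\U_J$, so they act on $V$. We abbreviate $q_i,\kappa_i,\bt_{i,+1},R_{\br_i}$ to $q,\kappa,\bt,R$.

\begin{theorem}\label{thm:rankone}
We have $\bt v=\cT_iv$ for $v\in\{\eta,\ F_i\eta,\ F_{\tau i}\eta\}$.
\end{theorem}

The split type is treated in \S\ref{subsec:split} and the other two types in \S\ref{subsec:nonsplit}. We note first that
\begin{equation}\label{eq:Upsfix}
\Upsilon_i\eta=\eta,\qquad
\Upsilon_iF_j\eta=\Upsilon_i\psi(B_j)\eta=B_j\Upsilon_i\eta=F_j\eta\quad(j\in J).
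\end{equation}
So $\cT_iv=Rv$ for the vectors in the theorem.

\subsection{The split type}\label{subsec:split}

Let $\tau i=i$ and $V=L(n)$. The idivided powers of order greater than $n$ vanish on $V$, so
\[
\bt\eta=\kappa^n\sum_{\ell\ge0}(-q)^{-\ell}B_{\ov n}^{(n-2\ell)}\eta.
\]
By \eqref{eq:BeW}, the coefficient of $v_{n-2N}$ in this vector is
\[
\kappa^n(-q)^{-N}\sum_{c=0}^N(-1)^cq^{2c(1-N)}\qbinom Nc_{q^2}=\kappa^n\delta_{N,0},
\]
where we used \eqref{eq:binom} with $q^2$ in place of $q$ and $x=1$. Thus $\bt\eta=\kappa^nv_n=R\eta=\cT_i\eta$.

Since $F\eta=B\eta$, it remains to see that $\bt$ and $\cT_i$ commute with $B$. The operator $\bt$ acts on $V$ as a polynomial in $B$. By \eqref{eq:sl2} and \eqref{eq:R}, we have $Rv_r=\kappa^nq^{r(n-r)}v_{n-r}$. Together with \eqref{eq:Bv} and its bar conjugate, this gives $R\,\psi(B)=BR$ on $V$. Hence $\cT_iB=R\,\psi(B)\Upsilon_i^{-1}=B\cT_i$ by \eqref{eq:Ups}. This proves Theorem~\ref{thm:rankone} in split type.

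\subsection{An identity for $\mathfrak{sl}_2$}

For $p\in\Z$ and a vector $u$ of weight $m$ in an integrable $\U(\mathfrak{sl}_2)$-module, put
\begin{equation}\label{eq:S}
S_pu=\sum_{b\ge0}(-1)^bq^{b(p+1-m)}E^{(b)}F^{(p+b)}u.
\end{equation}

\begin{lemma}\label{lem:sl2}
We have $S_pu=0$ for $p<m$, and
\[
S_mu=Tu=\sum_{g\ge0}(-q)^gF^{(m+g)}E^{(g)}u.
\]
\end{lemma}

\begin{proof}
We may take $u=v_r\in L(n)$, so that $m=n-2r$. Let $p\le m$. If $p+r<0$, then $p<m$, and $S_pu=0$ for weight reasons. Otherwise put $N=n-p-r=r+m-p$. By \eqref{eq:sl2},
\[
S_pv_r=\sum_{b=0}^N(-1)^bq^{b(1-N)}\qbinom Nb\cdot q^{br}\qbinom{p+b+r}{r}v_{p+r}.
\]
Now $q^{br}\qbinom{p+b+r}{r}=P(q^{2b})$ for the polynomial of degree $r$
\[
P(x)=\prod_{h=1}^r\frac{q^{p+h}x-q^{-p-h}}{q^h-q^{-h}}.
\]
By \eqref{eq:binom}, a monomial $x^y$ of $P$ contributes the factor $\prod_{h=0}^{N-1}(1-q^{2y-2h})$, which is zero for $y<N$. If $p<m$, then $N>r$ and the sum vanishes. If $p=m$, then $N=r$ and only the leading monomial contributes. The result is
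\[
S_mv_r=\prod_{h=1}^r\frac{q^{m+h}(1-q^{2h})}{q^h-q^{-h}}\,v_{n-r}=(-1)^rq^{r(n-r+1)}v_{n-r}=Tv_r.
\]

The linear map $v_r\mapsto v_{n-r}$ interchanges $E$ and $F$. Applying it to the equality $S_{-m}v_{n-r}=Tv_{n-r}$ gives $\sum_b(-q)^bF^{(b)}E^{(b-m)}v_r=(-q)^mTv_r$. This is the last formula, with $g=b-m$.
\end{proof}

\subsection{The diagonal and quasi-split types}\label{subsec:nonsplit}

Let $\tau i\ne i$. We write $1,2$ for the indices $i,\tau i$, and $S_{j,p}$ for the operator \eqref{eq:S} formed with $E_j,F_j$.

\begin{proposition}\label{prop:leading}
For $v\in V$ of weight $\mu$, the difference $\bt v-Rv$ is a sum of vectors of weights $\br_i\mu-N(\alpha_1+\alpha_2)$ with $N>0$.
\end{proposition}

\begin{proof}
Put $\nu=\mu_1-\mu_2$. We expand every divided power in $\bt v$ by \eqref{eq:expand}. All sums below are finite, since $V$ is finite-dimensional.

\smallskip
$\boxed{\text{(ii) } c_{12}=0}$ The expansion of \eqref{eq:t2} is a sum of the monomials
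\[
F_1^{(\nu+p+g)}E_2^{(b)}\cdot F_2^{(p+b)}E_1^{(g)}v\qquad(b,g\ge0,\ p\in\Z),
\]
where $l=p+b+g$. The coefficient of this monomial is
\[
\kappa^{\nu+2l}\,q^{g(p+b-\mu_2)}\,q^{b(p-g-\mu_2)}
=\kappa^{\nu+2p}(-q)^gq^{g(p-\mu_2)}\cdot(-1)^bq^{b(p+1-\mu_2)}.
\]
Summing over $b$, we obtain
\[
\bt v=\sum_{p,g}\kappa^{\nu+2p}(-q)^gq^{g(p-\mu_2)}F_1^{(\nu+p+g)}S_{2,p}E_1^{(g)}v.
\]
The summand has weight $\br_i\mu-(p-\mu_2)(\alpha_1+\alpha_2)$, and it vanishes for $p<\mu_2$ by Lemma~\ref{lem:sl2}. By that lemma and \eqref{eq:TE}, the terms with $p=\mu_2$ add up to
\[
\kappa^{\mu_1+\mu_2}\sum_g(-q)^gF_1^{(\mu_1+g)}E_1^{(g)}T_2v=\kappa^{\mu_1+\mu_2}T_1T_2v=Rv.
\]

\smallskip
$\boxed{\text{(iii) } c_{12}=-1}$ The expansion of \eqref{eq:t3} is a sum of the monomials
\[
F_2^{(d)}E_1^{(f)}\cdot F_1^{(s+f)}E_2^{(b)}\cdot F_2^{(p+b)}E_1^{(g)}v\qquad(b,d,f,g\ge0,\ p\in\Z),
\]
where $t=d+f$, $l=p+b+g$ and $s=d+p+g$. Put $x=\nu+p+g-d$. The coefficient in \eqref{eq:t3} is $(-q)^{s+b+f}q^{(x+b-f)^2/2}$. The three applications of \eqref{eq:expand}, from right to left, contribute powers of $q$ with exponents
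\[
g\big(p+b+\tfrac g2-\mu_2\big),\qquad b\big(d+f-g-\tfrac b2-\mu_1\big),\qquad f\big(p-\tfrac f2-\mu_2\big).
\]
In the total exponent the terms $b^2$, $f^2$ and $bf$ cancel. The coefficient of the monomial is therefore
\[
(-q)^sq^{x^2/2+g(p+g/2-\mu_2)}\cdot(-1)^bq^{b(p+1-m_2)}\cdot(-1)^fq^{f(s+1-m_1)},
\]
where $m_2=\mu_2-g$ and $m_1=\mu_1+2g+p$. Here $m_2$ is the second coordinate of the weight of $E_1^{(g)}v$, and $m_1$ is the first coordinate of the weight of $S_{2,p}E_1^{(g)}v$. So the sums over $b$ and $f$ are both of the form \eqref{eq:S}, and
\[
\bt v=\sum_{d,p,g}(-q)^sq^{x^2/2+g(p+g/2-\mu_2)}F_2^{(d)}S_{1,s}S_{2,p}E_1^{(g)}v.
\]

By Lemma~\ref{lem:sl2}, the summand vanishes unless $p\ge m_2$ and $s\ge m_1$, that is, unless $p\ge\mu_2-g$ and $d\ge\mu_1+g$. Its weight is
\[
\mu-(p+d)(\alpha_1+\alpha_2)=\br_i\mu-N(\alpha_1+\alpha_2),\qquad N=p+d-\mu_1-\mu_2.
\]
So $N\ge0$ in every nonzero term, and $N=0$ forces $p=\mu_2-g$ and $d=\mu_1+g$. In that case $x=-g$ and $s=\mu_1+\mu_2+g$, and the exponent $x^2/2+g(p+g/2-\mu_2)$ is zero. The weight of $T_1T_2v$ has second coordinate $\mu_1$. By Lemma~\ref{lem:sl2} and \eqref{eq:TE}, the terms with $N=0$ thus add up to
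\[
(-q)^{\mu_1+\mu_2}\sum_g(-q)^gF_2^{(\mu_1+g)}E_2^{(g)}T_1T_2v=(-q)^{\mu_1+\mu_2}T_2T_1T_2v=Rv.\qedhere
\]
\end{proof}

Now let $v$ be $\eta$, $F_1\eta$ or $F_2\eta$, of weight $\mu$, and let $N>0$. Then $\mu+N(\alpha_1+\alpha_2)$ is not a weight of $V$, as it exceeds the highest weight. Hence its image $\br_i\mu-N(\alpha_1+\alpha_2)$ under $\br_i$ is not a weight of $V$ either. Proposition~\ref{prop:leading} and \eqref{eq:Upsfix} give $\bt v=Rv=\cT_iv$. This completes the proof of Theorem~\ref{thm:rankone}.

\section{Compatibility with braid group symmetries on $\Ui$}\label{sec:main}

In this section we prove Theorems~\ref{thm:A} and~\ref{thm:B}, first for $\bvs_\star$ and then in general.

\subsection{The parameter $\bvs_\star$}

\begin{theorem}\label{thm:star}
For $\bvs=\bvs_\star$ and $e=+1$, the identity \eqref{eq:A} holds on every integrable $\Ui$-module.
\end{theorem}

\begin{proof}
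The elements $x$ that satisfy \eqref{eq:A} for all $v$ form a subalgebra, so we may assume that $x$ is $k_j$ or $B_j$. By Corollary~\ref{cor:test}, we may assume that $v=\eta_\la\in L(\la)$. Then $x\eta_\la$ is a multiple of $\eta_\la$ or equals $F_j\eta_\la$.

The vector $\eta_\la$ is killed by $E_i$ and $E_{\tau i}$, and so is $F_j\eta_\la$ if $j\notin J$. Each of these vectors, when nonzero, is therefore the highest weight vector of a simple $\U_J$-submodule. So for every $j\in\I$, Theorem~\ref{thm:rankone} shows that $\bt_{i,+1}$ and $\cT_i$ agree on $\eta_\la$ and on $x\eta_\la$. By \eqref{eq:cT},
\[
\bt_{i,+1}(x\eta_\la)=\cT_i(x\eta_\la)=\TT_i(x)\,\cT_i\eta_\la=\TT_i(x)\,\bt_{i,+1}\eta_\la.\qedhere
\]
\end{proof}

\subsection{Relation with Lusztig symmetries}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The operators $\bt_{i,e}$, $R_{\br_i}$ and $\Upsilon_i$ for a balanced parameter are those for $\bvs_\star$ on the module twisted by $\Phi_z$. So we may assume $\bvs=\bvs_\star$. It suffices to work on a simple $\U_J$-submodule $V$, with highest weight vector $\eta$. By \eqref{eq:tri}, $V$ is spanned by the vectors $B_{\mathbf j}\eta$, for words $\mathbf j$ in $J$. By Theorems~\ref{thm:star} and~\ref{thm:rankone} and \eqref{eq:cT},
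\[
\bt_{i,+1}(B_{\mathbf j}\eta)=\TT_i(B_{\mathbf j})\,\cT_i\eta=\cT_i(B_{\mathbf j}\eta).
\]
Hence $\bt_{i,+1}=\cT_i$.

Let $\psi$ also denote the antilinear involution $y\eta\mapsto\psi(y)\eta$ of $V$, where $y\in\U_J$, and put $\Psi=\Upsilon_i\psi$. By \eqref{eq:Ups}, $\Psi$ commutes with $B_i$ and $B_{\tau i}$. It fixes $\eta$, and hence every $B_{\mathbf j}\eta$. So $\Psi$ is an antilinear involution that preserves iweights. For $\bvs_\star$, the idivided powers are polynomials with bar-invariant coefficients, and the bar involution changes $e$ to $-e$ in the coefficients of \eqref{eq:t1}--\eqref{eq:t3}. Thus $\Psi\bt_{i,+1}\Psi=\bt_{i,-1}$.

On the other hand, $\psi R_j\psi=R_j^{-1}$ for $j\in J$ by \eqref{eq:Lus} and \eqref{eq:R}. Since $\br_i$ is an involution, $\psi R_{\br_i}\psi=R_{\br_i}^{-1}$. Therefore
\[
\bt_{i,-1}=\Upsilon_i\psi\,R_{\br_i}\Upsilon_i^{-1}\,\Upsilon_i\psi=\Upsilon_iR_{\br_i}^{-1}.\qedhere
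\]
\end{proof}

\subsection{General parameters}\label{subsec:general}

The isomorphism $\phi_z$ rescales the $k_j$, so it need not carry integrable modules to integrable modules. It does so for a dense set of $z$, which is enough.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Fix $x\in\Ui_\star$. We must show that, for every $z\in Z$, each of the operators
\begin{equation}\label{eq:D}
\bt_{i,e}\,\phi_z(x)-\phi_z\big(\TT_i^e(x)\big)\,\bt_{i,e},\qquad \bt_{i,e}-\bt_{\tau i,e},\qquad\bt_{i,e}\bt_{i,-e}-1
\end{equation}
vanishes on all integrable $\Ui_\bvs$-modules.

\emph{Step 1: $\bvs=\bvs_\star$.} By Theorem~\ref{thm:B}, we have $\bt_{i,e}=\cT_i^e=\bt_{\tau i,e}$ on each $L(\la)$. So the second and third operators vanish, by Corollary~\ref{cor:test}. The first vanishes for $e=+1$ by Theorem~\ref{thm:star}, and then for $e=-1$ by taking inverses.

\emph{Step 2: $\rho_j=q_j^{r_j}$ with $r_j\in\Z$ for all $j$.} Then $r_{\tau j}=-r_j$, and $r_j=0$ if $c_{j,\tau j}\in\{0,2\}$. Choose $\xi\in X$ with $\xi_j-\xi_{\tau j}=r_j$ for all $j$, and with $\xi_j=0$ if $\tau j=j$. Given an integrable $\Ui_\bvs$-module $M$, pull it back along $\phi_z$ and assign to $M_{\ov\la}$ the iweight $\ov{\la+\xi}$. By \eqref{eq:phi}, the result is an integrable $\Ui_\star$-module. Let $\bt^\star_{i,e}$ be its rank one operators. Then
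\begin{equation}\label{eq:shift}
\bt_{i,e}=q_i^{-er_i^2/2}\,\bt_{i,e}^\star.
\end{equation}
This is immediate in cases (i) and (ii), where $r_i=0$. In case (iii) it is the identity $q_i^{y^2/2}\rho_i^{y}=q_i^{-r_i^2/2}q_i^{(y+r_i)^2/2}$ for $y=\nu-t+l$. So the operators \eqref{eq:D} vanish by Step 1.

\emph{Step 3: arbitrary $z$.} Let $D_z$ be one of the operators \eqref{eq:D}, and fix a dominant $\la$. The space $L(\la)$ does not depend on $z$. For fixed $u\in L(\la)$ and $y\in\Ui_\star$, the vector $\phi_z(y)u$ is a Laurent polynomial in $z$ with coefficients in $L(\la)$. The same is true of $\bt_{i,e}u$. Indeed, $u$ lies in a finite-dimensional $\U_J$-submodule, on which the sums \eqref{eq:t1}--\eqref{eq:t3} can be truncated independently of $z$ by Lemma~\ref{lem:restrict}(2).

Hence $z\mapsto D_z\eta_\la$ is a Laurent polynomial on $Z$. As coordinates on $Z$ we may take one $z_j$ from each $\tau$-orbit, and one $\rho_j$ from each orbit with $c_{j,\tau j}<0$. Since $q_j^\Z$ is infinite, the points in Step 2 are Zariski dense. So $D_z\eta_\la=0$ for all $z$, and Corollary~\ref{cor:test} gives $D_z=0$.
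\end{proof}

\subsection{Relative braid group relations}

The same method gives the braid relations. They are part of \cite[Theorem E]{WZ25}, where they are derived from \cite[Theorem 10.6]{WZ23}.

\begin{corollary}
Let $i,j\in\Ifin$ with $j\ne i,\tau i$, and suppose that $\br_i\br_j$ has finite order $m$. For any parameter and $e=\pm1$, we have
\[
\underbrace{\bt_{i,e}\bt_{j,e}\bt_{i,e}\cdots}_{m}=\underbrace{\bt_{j,e}\bt_{i,e}\bt_{j,e}\cdots}_{m}
\]
on every integrable $\Ui$-module.
\end{corollary}

\begin{proof}
By taking inverses we may assume $e=+1$. The subdiagram $\{i,\tau i,j,\tau j\}$ is of finite type. The longest element of its Weyl group is $w=\br_i\br_j\cdots=\br_j\br_i\cdots$, with $m$ factors on each side, and lengths add in both products \cite[Appendix]{Lus03}.

Let first $\bvs=\bvs_\star$. Suppose that $\br_lw'$ is a final segment of one of the two products, with $l\in\{i,j\}$, and let $h\in\{l,\tau l\}$. Then $\ell(s_hw')>\ell(w')$, so $R_{w'}^{-1}(E_h)$ is an element of $\U^+$ of positive degree \cite[40.1.2]{Lus93}. Hence $E_h$ kills $R_{w'}\eta_\la$. By Theorem~\ref{thm:rankone} and \eqref{eq:Upsfix}, we get $\bt_{l,+1}R_{w'}\eta_\la=R_{\br_lw'}\eta_\la$. By induction, both sides of the braid relation send $\eta_\la$ to $R_w\eta_\la$. They are therefore equal, by Corollary~\ref{cor:test}.

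Steps 2 and 3 of \S\ref{subsec:general} extend the relation to all parameters, provided that the scalars in \eqref{eq:shift} have the same product on both sides. These scalars are $1$ unless $i$ or $j$ is of type (iii). In that case either the two orbits are not linked and $m=2$, or the subdiagram is of type $A_4$ and $m=4$. Since $m$ is even, each scalar occurs equally often on the two sides.
\end{proof}

\end{document}
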